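\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{T}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\uD}{\overline{D}}
\newcommand{\lD}{\underline{D}}

\begin{document}

\title[$L^q$ dimensions of projections: a short proof]{A short proof of the projection theorem for $L^q$ dimensions of random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galicer, Saglietti, Shmerkin and Yavicoli proved that, for $1<q\le2$, every orthogonal projection of certain random planar measures has the largest possible $L^q$ dimension. We give a short, self-contained proof of this theorem, including the uniformity in the direction and the statement for generic points, and of its companion for convolutions. The main step shows that if almost every measure in a family of self-similar type has one good scale, then all small scales are good along every equidistributed orbit. The only ergodic theorem used is Birkhoff's.
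\end{abstract}

\maketitle

\section{Introduction}

Marstrand's theorem and its variants give the dimension of a planar set or measure after projection in almost every direction. When the object is built from similarities with irrational rotations, one expects the same answer in every direction. For Hausdorff dimension this was established by Peres and Shmerkin \cite{PSh09} for self-similar sets, and by Hochman and Shmerkin \cite{HS12} for many classes of measures.

This note concerns $L^q$ dimensions. Let $\mathfrak D_k$, $k\in\Z$, be the partition of $\R^d$ into half-open dyadic cubes of side $2^{-k}$. For $q>1$ and a compactly supported Borel probability measure $\rho$, put
\[
\C^q_\rho(k)=\sum_{Q\in\mathfrak D_k}\rho(Q)^q,\qquad
D_q(\rho,k)=-\frac{\log\C^q_\rho(k)}{(q-1)k}\quad(k\ge1),
\]
where $\log$ is to base $2$. The lower and upper limits of $D_q(\rho,k)$ as $k\to\infty$ are the \emph{lower and upper $L^q$ dimensions} $\lD_q(\rho)$ and $\uD_q(\rho)$. If they agree we write $D_q(\rho)$. The image of $\rho$ under a map $f$ is denoted $f\rho$.

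For $1<q\le2$, Hunt and Kaloshin \cite{HK97} proved the analogue of Marstrand's theorem for $\lD_q$. Nazarov, Peres and Shmerkin \cite{NPS12} removed the exceptional set for convolutions of Cantor measures. Galicer, Saglietti, Shmerkin and Yavicoli \cite{GSSY} then did so for projections and convolutions of a class of random measures, with arbitrary overlaps; the deterministic case of their argument is sketched in \cite[\S4.1]{Shm15}. Later work \cite{Shm19,CS24,SU26} reaches all $q>1$ through inverse theorems from additive combinatorics, but under separation hypotheses that are not made in \cite{GSSY}.

The proof in \cite{GSSY} builds a subadditive cocycle over a circle extension of a shift, and smooths it to make it continuous. It obtains the almost sure growth rate from Kingman's theorem, identifies this rate through the theorem of Hunt and Kaloshin, and passes to all directions by an extension of a theorem of Furman \cite{Fur97}. A second cocycle and a second use of Kingman's theorem treat the unprojected measures. Convolutions need a further construction, based on three families of rectangles.

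Here we prove both main theorems of \cite{GSSY} without these tools. Their place is taken by Proposition \ref{prop:main}, which turns an almost sure lower bound on the \emph{upper} $L^q$ dimension into a uniform lower bound on the \emph{lower} $L^q$ dimension. Applied to the measures themselves, it shows that their dimension exists. Applied to their projections or convolutions, it gives the two theorems. Since its hypothesis asks for only one good scale per measure, Jensen's inequality and Fatou's lemma suffice to verify it. No growth rate or Lyapunov exponent has to be computed, and the only regularity needed is that having a good scale is an open condition.

Several ingredients come from earlier work. The product inequality of Lemma \ref{lem:product} is a form of those in \cite{PSo00,NPS12,GSSY}, and it is stated for correlation integrals in \cite{Shm15}. Lemma \ref{lem:equi} is a version of a lemma of Furstenberg \cite{Fu61}, also used in \cite{GSSY}. The averaging in Lemma \ref{lem:typical} is that of \cite{Kau68,HK97}, and combining a projection estimate at one scale with equidistribution goes back to \cite{PSh09}. The greedy decomposition in Lemma \ref{lem:greedy} is the device of Katznelson and Weiss \cite{KW82} and Steele \cite{Ste89}, whose relevance to uniform bounds was seen by Furman \cite{Fur97}. Our contribution is to run this decomposition directly on the open set of measures with a good scale, so that one induction does all the work described above. Every one of these ingredients is proved below.

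\section{Main results}

\subsection{The model}\label{sec:model}

We use the model of \cite{GSSY}. Let $d\in\{1,2\}$. For $1\le i\le N$ we are given a homogeneous \emph{rule}, that is, a list of similarities of $\R^d$,
\[
f^{(i)}_j(x)=\lambda_iO_ix+t^i_j\qquad(1\le j\le k_i),
\]
with $\lambda_i\in(0,1)$ and $O_i$ orthogonal. Balls are closed, and we fix a ball $B(0,R)$ that all these maps send into itself. No separation is assumed.

Let $\bt$ be the shift on $Y=\{1,\dots,N\}^\N$. For $\om\in Y$ and $n\in\N\cup\{\infty\}$ let $\X^\om_n=\prod_{j=1}^n\{1,\dots,k_{\om_j}\}$. Each $\X^\om_\infty$ lies in $\X=\{1,\dots,\max_ik_i\}^\N$, and $[u]\subset\X$ denotes the cylinder of a finite word $u$. Put
\[
f^\om_u=f^{(\om_1)}_{u_1}\circ\dots\circ f^{(\om_n)}_{u_n}\quad(u\in\X^\om_n),\qquad
\Delta_\om(y)=\lim_{n\to\infty}f^\om_{y_1\dots y_n}(0)\quad(y\in\X^\om_\infty).
\]
Consider Borel probability measures $\oeta^\om$, $\om\in Y$, on $\X$ such that:
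\begin{enumerate}
\item[(a)] $\oeta^\om(\X^\om_\infty)=1$;
\item[(b)] $\om\mapsto\oeta^\om$ is continuous for the weak topology;
\item[(c)] for some $K\ge1$ and all $\om\in Y$, $n,m\in\N$, $u\in\X^\om_n$ and $u'\in\X^{\bt^n\om}_m$,
\[
\oeta^\om([uu'])\le K\,\oeta^\om([u])\,\oeta^{\bt^n\om}([u']).
\]
\end{enumerate}
The measures we study are $\eta^\om=\Delta_\om\oeta^\om$; they are supported in $B(0,R)$. Throughout, $\mu$ is a $\bt$-invariant ergodic probability measure on $Y$. A point $\om$ is \emph{generic} if $\frac1n\sum_{i=0}^{n-1}\delta_{\bt^i\om}\to\mu$ weakly. By Birkhoff's theorem, $\mu$-almost every point is generic.

\subsection{$L^q$ dimensions of projections}

Let $d=2$ and let $O_i$ be the rotation by an angle $\alpha_i$. Write $\cL$ for Haar probability measure on the unit circle $S^1\subset\mathbb C=\R^2$, and set
\[
\Pi_v(x)=\langle x,v\rangle,\qquad
\bs(\om,v)=(\bt\om,e^{-i\alpha_{\om_1}}v)\qquad(v\in S^1).
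\]

\begin{theorem}[{\cite[Theorem 2.1]{GSSY}}]\label{thm:proj}
Assume that $\mu\times\cL$ is ergodic for $\bs$, and let $q\in(1,2]$. There is a number $D(q)$ with the following properties.
\begin{enumerate}
\item[(i)] $D_q(\eta^\om)=D(q)$ for $\mu$-almost every $\om$.
\item[(ii)] If $\om$ is generic, and either $D_q(\eta^\om)=D(q)$ or $D(q)\ge1$, then
\[
\lim_{k\to\infty}D_q(\Pi_v\eta^\om,k)=\min(D(q),1)\quad\text{uniformly in }v\in S^1.
\]
In particular, this holds for $\mu$-almost every $\om$.
\end{enumerate}
\end{theorem}

When $D(q)\ge1$, the assertion for all generic points concerns the projections, as it does in the proof given in \cite{GSSY}. Section \ref{sec:example} shows that it cannot also include the equality in (i).

\subsection{Convolutions of Cantor measures}

Now let $d=1$ and $O_i=1$, and write $\nu^\om$ for the resulting measures $\eta^\om$. Let $\vartheta$ be the measure produced by a second model of this kind, with a single rule of ratio $b$ and with constant $K'$ in (c). Choose $h,l\in\N$ such that $1<b/\lambda_i^h<b^{-l}$ for all $i$, and put
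\[
\beta=\ln(b^{-l}),\qquad \alpha(\om)=\ln\frac{b}{\lambda_{\om_1}\cdots\lambda_{\om_h}}\in(0,\beta).
\]
Identify the circle $S^1_\beta=\R/2\beta\Z$ with $[-\beta,\beta)$, and let $\cL_\beta$ be its Haar probability measure. Define $\bs_\beta(\om,\xi)=(\bt^h\om,\xi+\alpha(\om))$ on $Y\times S^1_\beta$, and write $A_t(x)=tx$.

\begin{theorem}[{\cite[Theorem 2.2]{GSSY}}]\label{thm:conv}
Assume that $\mu\times\cL_\beta$ is ergodic for $\bs_\beta$, and let $q\in(1,2]$. There is a number $D(q)$ with the following properties.
\begin{enumerate}
\item[(i)] $D_q(\nu^\om\times\vartheta)=D(q)$ for $\mu$-almost every $\om$.
\item[(ii)] If $\om$ is generic, and either $D_q(\nu^\om\times\vartheta)=D(q)$ or $D(q)\ge1$, then
\[
\lim_{k\to\infty}D_q(\nu^\om*A_t\vartheta,k)=\min(D(q),1)\quad\text{uniformly in }t\in[e^{-\beta},e^\beta).
\]
\end{enumerate}
\end{theorem}

\section{Two lemmas from ergodic theory}

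Let $S$ be a continuous self-map of a compact metric space $Z$, and let $P$ be a Borel probability measure on $Z$. We call a nonempty set $W\subset Z$ \emph{uniformly generic} for $P$ if
\[
\frac1n\sum_{i=0}^{n-1}\delta_{S^iz_n}\longrightarrow P\quad\text{weakly, for every sequence $(z_n)$ in $W$.}
\]

\subsection{Circle extensions}

\begin{lemma}\label{lem:equi}
Let $S(\om,v)=(\bt^h\om,a(\om)v)$ on $Y\times S^1$, where $h\in\N$ and $a:Y\to S^1$ is continuous. If $\mu\times\cL$ is ergodic for $S$ and $\om$ is generic, then $\{\om\}\times S^1$ is uniformly generic for $\mu\times\cL$.
\end{lemma}

\begin{proof}
Let $\theta$ be an accumulation point of $\frac1n\sum_{i<n}\delta_{S^i(\om,v_n)}$. It is $S$-invariant. Its marginal $\theta_Y$ on $Y$ is at most $h\mu$, because $\sum_{i<n}\delta_{\bt^{hi}\om}\le\sum_{i<hn}\delta_{\bt^i\om}$. Let $\theta_g$ be the image of $\theta$ under rotation of the second coordinate by $g\in S^1$. This rotation commutes with $S$, and $\int\theta_g\,d\cL(g)=\theta_Y\times\cL$. So for every arc $J$ the probability measure $\cL(J)^{-1}\int_J\theta_g\,d\cL(g)$ is invariant and absolutely continuous with respect to $\mu\times\cL$. By ergodicity it equals $\mu\times\cL$. Shrinking $J$ to the point $1$ gives $\theta=\mu\times\cL$.
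\end{proof}

\subsection{A greedy decomposition of orbits}

\begin{lemma}\label{lem:greedy}
Let $\phi_n:Z\to(0,\infty)$, $n\ge1$, be upper semicontinuous on an open set $Z_0$ with $P(Z_0)=1$. Suppose that $\phi_1$ is bounded, that
\[
\phi_{n+m}(z)\le\phi_n(z)\,\phi_m(S^nz)\quad\text{for all }z,n,m,
\]
and that for $P$-almost every $z$ there is an $m$ with $\phi_m(z)<1$. If $W$ is uniformly generic for $P$, then $\sup_{z\in W}\phi_n(z)\le2^{o(n)}$.
\end{lemma}

\begin{proof}
Fix $\kappa>1$ with $\phi_1\le\kappa$, and let $\eps>0$. For large $M$ the open set
\[
G=\{z\in Z_0:\phi_m(z)<1\text{ for some }m\le M\}
\]
has $P(G)>1-\eps$. Let $e_n(z)=\#\{0\le i<n:S^iz\notin G\}$. We claim that
\begin{equation}\label{eq:greedy}
\phi_n(z)\le\kappa^{M+e_n(z)}\quad\text{for all }z\in Z,\ n\ge1.
\end{equation}
For $n\le M$ this follows from $\phi_n\le\kappa^n$. For $n>M$ we use induction. If $z\in G$, then $\phi_n(z)\le\phi_{n-m}(S^mz)$ for some $m\le M$, and $e_{n-m}(S^mz)\le e_n(z)$. If $z\notin G$, then $\phi_n(z)\le\kappa\,\phi_{n-1}(Sz)$, and $e_{n-1}(Sz)=e_n(z)-1$. This proves \eqref{eq:greedy}.

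Choose $z_n\in W$ maximizing $e_n$. Since $Z\setminus G$ is closed, weak convergence gives $\limsup_ne_n(z_n)/n\le P(Z\setminus G)<\eps$. Hence $\sup_W\phi_n\le\kappa^{M+\eps n}$ for all large $n$, and $\eps$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:proj}}

\subsection{Notation and preliminaries}

Fix $q\in(1,2]$; constants may depend on it. For a compactly supported probability measure $\rho$ on $\R^d$, $d\in\{1,2\}$, define the correlation integral
\[
I_\rho(r)=\int\rho(B(x,r))^{q-1}\,d\rho(x)\in(0,1].
\]
It is nondecreasing in $r$, and $I_{f\rho}(\lambda r)=I_\rho(r)$ if $f$ is a similarity of ratio $\lambda$.

For fixed $r$, the map $\rho\mapsto I_\rho(r)$ is weakly upper semicontinuous on the probability measures on a given ball. Indeed, if $\psi_j$ are continuous, compactly supported and decrease to $\mathbf 1_{B(0,r)}$, then $I_\rho(r)=\inf_j\int(\psi_j*\rho)^{q-1}d\rho$. Each of these integrals is continuous in $\rho$, since $\rho_i\to\rho$ implies $\psi_j*\rho_i\to\psi_j*\rho$ uniformly.

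\begin{lemma}\label{lem:compare}
If $2^{1-k}\le r\le L2^{-k}$, then $\C^q_\rho(k)\le I_\rho(r)\le C_L\,\C^q_\rho(k)$.
\end{lemma}

\begin{proof}
For $x\in Q\in\mathfrak D_k$ we have $Q\subset B(x,r)\subset Q^*$, where $Q^*$ is the block of $M=(2\lceil L\rceil+1)^d$ dyadic cubes centered at $Q$. Thus $\C^q_\rho(k)\le I_\rho(r)\le\sum_Q\rho(Q^*)^q$. The last sum is at most $M^q\,\C^q_\rho(k)$ by H\"older's inequality.
\end{proof}

It follows that $I_\rho(Lr)\le C'_L I_\rho(r)$ for all $r>0$. It also follows that $\lD_q(\rho)$ and $\uD_q(\rho)$ are the lower and upper limits of $\log I_\rho(r)/((q-1)\log r)$ as $r\to0$.

The upper bounds in both theorems are immediate. If $\Pi:\R^2\to\R$ is linear with norm at most $L$, then $I_\rho(r)\le I_{\Pi\rho}(Lr)$. Also $\Pi\rho$ charges $O(2^k)$ intervals of $\mathfrak D_k$, so $\C^q_{\Pi\rho}(k)\ge c\,2^{-k(q-1)}$ by H\"older's inequality. Therefore
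\begin{equation}\label{eq:upper}
D_q(\Pi\rho,k)\le\min(D_q(\rho,k),1)+O(1/k),
\end{equation}
where the implied constant depends only on $L$ and the diameter of the support of $\rho$.

\subsection{A product inequality}

We say that $\rho$ is \emph{$K$-dominated by $\sigma$ at scale $r$} if it is a finite sum of nonnegative measures,
\[
\rho=\sum_u\rho_u,\qquad \rho_u\le Kw_u\,f_u\sigma,
\]
where $w_u$ is the total mass of $\rho_u$ and each $f_u$ is a similarity of ratio $r$.

\begin{lemma}\label{lem:product}
Let $\rho,\sigma$ be probability measures, with $\sigma$ supported in $B(0,R)$. If $\rho$ is $K$-dominated by $\sigma$ at scale $r$, then
\[
I_\rho(r\delta)\le C_0\,I_\rho(r)\,I_\sigma(\delta)\qquad(0<\delta\le1),
\]
where $C_0\ge1$ depends only on $K$ and $R$.
\end{lemma}

\begin{proof}
Choose $k$ with $2^{1-k}\le r\delta<2^{2-k}$. Both $\rho_u$ and $f_u\sigma$ are supported in the ball $B_u=f_u(B(0,R))$. For $Q\in\mathfrak D_k$, let $U_Q$ be the set of $u$ such that $B_u$ meets $Q$, and let $w_Q=\sum_{u\in U_Q}w_u$. By H\"older's inequality,
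\[
\rho(Q)^q\le K^q\sum_{u\in U_Q}w_Q^{q-1}w_u\,\bigl(f_u\sigma(Q)\bigr)^q.
\]
Let $u\in U_Q$, $x\in B_u$ and $L=4R+1$. Every ball $B_{u'}$ with $u'\in U_Q$ lies in $B(x,Lr)$, so $w_Q\le\rho(B(x,Lr))$. Hence
\[
w_Q^{q-1}w_u\le J_u:=\int\rho(B(x,Lr))^{q-1}\,d\rho_u(x).
\]
Now $\sum_uJ_u=I_\rho(Lr)$, and $\C^q_{f_u\sigma}(k)\le I_{f_u\sigma}(r\delta)=I_\sigma(\delta)$. Summing over $Q$ gives $\C^q_\rho(k)\le K^qI_\rho(Lr)I_\sigma(\delta)$, and Lemma \ref{lem:compare} completes the proof.
\end{proof}

\subsection{From one scale to all scales}

Let $Z,S,P$ be as in Section 3. Let $\Lambda:Z\to(0,1)$ be locally constant, with minimum $\Lambda_*$, and put $\Lambda_n(z)=\prod_{i=0}^{n-1}\Lambda(S^iz)$.

\begin{definition}
A family $(\rho_z)_{z\in Z}$ of probability measures on a common ball is \emph{admissible} if $z\mapsto\rho_z$ is continuous on an open set of full $P$-measure, and there is a $K$ such that $\rho_z$ is $K$-dominated by $\rho_{S^nz}$ at scale $\Lambda_n(z)$ for all $z\in Z$ and $n\ge1$.
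\end{definition}

\begin{proposition}\label{prop:main}
Let $(\rho_z)$ be admissible, and suppose that $\uD_q(\rho_z)\ge D$ for $P$-almost every $z$. If $W$ is uniformly generic for $P$, then
\[
\liminf_{k\to\infty}\ \inf_{z\in W}D_q(\rho_z,k)\ge D.
\]
\end{proposition}

\begin{proof}
We may assume $D>0$. Fix $0<\gamma<(q-1)D$ and set
\[
\phi_n(z)=C_0\,\Lambda_n(z)^{-\gamma}\,I_{\rho_z}(\Lambda_n(z)).
\]
These functions are submultiplicative by Lemma \ref{lem:product}, and $\phi_1\le C_0\Lambda_*^{-\gamma}$. They are upper semicontinuous on the open set where $z\mapsto\rho_z$ is continuous, because $\Lambda_n$ is locally constant. For almost every $z$ there is an $r<1$ with $C_0\Lambda_*^{-\gamma}r^{-\gamma}I_{\rho_z}(r)<1$. Taking $m\ge1$ with $\Lambda_*r\le\Lambda_m(z)\le r$, we get $\phi_m(z)<1$. Thus Lemma \ref{lem:greedy} applies.

Given $k\ge1$ and $z\in W$, let $n$ be the largest integer with $\Lambda_n(z)\ge2^{1-k}$. Then $\Lambda_n(z)<2^{1-k}/\Lambda_*$, and for large $k$ the ratio $n/k$ lies between two positive constants independent of $z$. Consequently, uniformly in $z\in W$,
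\[
\C^q_{\rho_z}(k)\le I_{\rho_z}(\Lambda_n(z))\le\phi_n(z)\Lambda_n(z)^\gamma\le2^{-\gamma k+o(k)}.
\]
Let $\gamma$ increase to $(q-1)D$.
\end{proof}

\subsection{The measures $\eta^\om$}

The next lemma applies to every model as in \S\ref{sec:model}, on the line or in the plane.

\begin{lemma}\label{lem:exists}
The map $\om\mapsto\eta^\om$ is continuous, and $\eta^\om$ is $K$-dominated by $\eta^{\bt^n\om}$ at scale $\lambda_{\om_1}\cdots\lambda_{\om_n}$, through the similarities $f^\om_u$, $u\in\X^\om_n$. Moreover, $D_q(\eta^\om)$ exists and is constant $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
For continuous $g$, the sums $\sum_{u\in\X^\om_n}\oeta^\om([u])\,g(f^\om_u(0))$ are continuous in $\om$ by (b). They converge to $\int g\,d\eta^\om$ uniformly in $\om$, which proves continuity.

Let $u\in\X^\om_n$. By (a) and (c), the inequality
\[
\oeta^\om(\{uy:y\in E\})\le K\,\oeta^\om([u])\,\oeta^{\bt^n\om}(E)
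\]
holds when $E$ is a cylinder. It extends to open sets, which are countable disjoint unions of cylinders, and then to Borel sets by outer regularity. Since $\Delta_\om(uy)=f^\om_u(\Delta_{\bt^n\om}(y))$, the pieces $\Delta_\om(\oeta^\om|_{[u]})$ give the stated domination. So $(\eta^\om)$ is admissible over $(Y,\bt,\mu)$, with $\Lambda(\om)=\lambda_{\om_1}$.

Lemma \ref{lem:product} gives $I_{\eta^\om}(\lambda_{\om_1}\delta)\le C_0I_{\eta^{\bt\om}}(\delta)$, and hence $\uD_q(\eta^\om)\ge\uD_q(\eta^{\bt\om})$. The two sides are Borel functions with values in $[0,d]$ and the same integral, so they agree almost everywhere. By ergodicity, $\uD_q(\eta^\om)$ equals a constant $D$ almost everywhere. Proposition \ref{prop:main} with $W=\{\om\}$ now gives $\lD_q(\eta^\om)\ge D$ for every generic $\om$.
\end{proof}

\subsection{Typical projections}

The following weak form of the theorem of Hunt and Kaloshin is all we need. It is the only step that uses $q\le2$.

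\begin{lemma}\label{lem:typical}
If $\rho$ is a compactly supported probability measure on $\R^2$, then $\uD_q(\Pi_v\rho)\ge\min(\lD_q(\rho),1)$ for $\cL$-almost every $v$.
\end{lemma}

\begin{proof}
We may assume $\lD_q(\rho)>0$. Fix $0<s<\min(\lD_q(\rho),1)$, so that $I_\rho(r)\le Cr^{s(q-1)}$ for all $r>0$. For $x,y\in\R^2$,
\[
\cL\{v:|\Pi_v(x-y)|\le r\}\le\min\Bigl(1,\frac r{|x-y|}\Bigr)\le\sum_{j\ge0}2^{1-j}\,\mathbf 1_{B(x,2^jr)}(y).
\]
The function $t\mapsto t^{q-1}$ is concave and subadditive. By Fubini's theorem and Jensen's inequality,
\begin{align*}
\int I_{\Pi_v\rho}(r)\,d\cL(v)
&\le\int\Bigl(\sum_{j\ge0}2^{1-j}\rho(B(x,2^jr))\Bigr)^{q-1}d\rho(x)\\
&\le\sum_{j\ge0}2^{(1-j)(q-1)}I_\rho(2^jr)\le C'r^{s(q-1)},
\end{align*}
the series converging because $s<1$. By Fatou's lemma, $\liminf_k2^{ks(q-1)}I_{\Pi_v\rho}(2^{-k})$ is finite for almost every $v$, and for such $v$ we have $\uD_q(\Pi_v\rho)\ge s$. Let $s$ increase to $\min(\lD_q(\rho),1)$ along a sequence.
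\end{proof}

\subsection{Conclusion of the proof}

Let $D(q)$ be the almost sure value of $D_q(\eta^\om)$ from Lemma \ref{lem:exists}. Then (i) holds.

For $z=(\om,v)\in Y\times S^1$ put $\rho_z=\Pi_v\eta^\om$ and $\Lambda(z)=\lambda_{\om_1}$. If $\bs^nz=(\bt^n\om,v')$ and $u\in\X^\om_n$, then
\[
\Pi_v(f^\om_u(x))=\Lambda_n(z)\,\Pi_{v'}(x)+\Pi_v(f^\om_u(0)).
\]
Projecting the decomposition of Lemma \ref{lem:exists} therefore shows that $\rho_z$ is $K$-dominated by $\rho_{\bs^nz}$ at scale $\Lambda_n(z)$. As $z\mapsto\rho_z$ is continuous, the family is admissible over $(Y\times S^1,\bs,\mu\times\cL)$.

By (i), Lemma \ref{lem:typical} and Fubini's theorem, the Borel function $z\mapsto\uD_q(\rho_z)$ is at least $\min(D(q),1)$ almost everywhere. Let $\om$ be any generic point. By Lemma \ref{lem:equi} we may take $W=\{\om\}\times S^1$ in Proposition \ref{prop:main}, and we obtain
\[
\liminf_{k\to\infty}\ \inf_{v\in S^1}D_q(\Pi_v\eta^\om,k)\ge\min(D(q),1).
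\]
If $D_q(\eta^\om)=D(q)$ or $D(q)\ge1$, then \eqref{eq:upper} gives the matching upper bound, uniformly in $v$. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:conv}}

We have $D_q(\nu^\om\times\vartheta,k)=D_q(\nu^\om,k)+D_q(\vartheta,k)$. So (i) follows from Lemma \ref{lem:exists}, applied to each of the two models.

For $z=(\om,\xi)$ with $\xi\in[-\beta,\beta)$, put $\rho_z=\nu^\om*A_{e^\xi}\vartheta$ and $\Lambda(z)=\lambda_{\om_1}\cdots\lambda_{\om_h}$. These measures lie on a common interval, and $z\mapsto\rho_z$ is continuous on $Y\times(-\beta,\beta)$, an open set of full measure. To check domination, write $\bs_\beta^nz=(\bt^{hn}\om,\xi')$ with $\xi'\in[-\beta,\beta)$. Since $\alpha>0$, there is an integer $j\ge0$ such that
\[
\xi'=\xi+n\ln b-\ln\Lambda_n(z)-2\beta j,
\quad\text{that is,}\quad
\Lambda_n(z)\,e^{\xi'}=e^\xi\,b^{\,n+2lj}.
\]
Using Lemma \ref{lem:exists}, split $\nu^\om$ according to words of length $hn$, and $A_{e^\xi}\vartheta$ according to words of length $n+2lj$. Each piece of the first measure is at most $K$ times its mass times a translate of $A_{\Lambda_n(z)}\nu^{\bt^{hn}\om}$. Each piece of the second is at most $K'$ times its mass times a translate of $A_{\Lambda_n(z)}A_{e^{\xi'}}\vartheta$. Convolving the pieces in pairs shows that $\rho_z$ is $KK'$-dominated by $\rho_{\bs_\beta^nz}$ at scale $\Lambda_n(z)$. Hence $(\rho_z)$ is admissible.

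The measure $\rho_z$ is the image of $\nu^\om\times\vartheta$ under $(x,y)\mapsto x+e^\xi y$. This map is a multiple of $\Pi_v$, where $v$ is the direction of $(1,e^\xi)$, and $\xi\mapsto v$ is a diffeomorphism onto an arc. By (i) and Lemma \ref{lem:typical}, $\uD_q(\rho_z)\ge\min(D(q),1)$ for almost every $z$. For generic $\om$, Lemma \ref{lem:equi} lets us take $W=\{\om\}\times S^1_\beta$ in Proposition \ref{prop:main}. This gives the uniform lower bound in (ii), and \eqref{eq:upper} gives the uniform upper bound. \qed

\section{An example}\label{sec:example}

We show that the equality $D_q(\eta^\om)=D(q)$ can fail at a generic point even when $D(q)>1$. Take $N=2$, and let both rules consist of the maps $x\mapsto\frac13e^{i\alpha}x+\frac23i^j$, $1\le j\le4$, with $\alpha/\pi$ irrational. They send the unit disc to four disjoint subdiscs. The self-similar measure with weights $p$ therefore has $L^q$ dimension
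\[
d(p)=-\frac{\log\sum_jp_j^q}{(q-1)\log3}.
\]
Let $p$ be the uniform vector, and choose $p'\ne p$ so close to it that $1<d(p')<d(p)$. Put $\pi_n(\om)=p'$ if $\om_1=\dots=\om_n=1$, and $\pi_n(\om)=p$ otherwise. Define
\[
\oeta^\om=\tfrac12\,p^{\N}+\tfrac12\prod_{n\ge1}\pi_n(\om).
\]
Conditions (a) and (b) are clear. Conditioned on a cylinder of length $m$, the remaining coordinates follow a convex combination of $p^\N$ and $\prod_n\pi_n(\bt^m\om)$. Each of these is at most $2\oeta^{\bt^m\om}$, so (c) holds with $K=2$.

Let $\mu$ be the point mass at $111\ldots$, so that $\mu\times\cL$ is ergodic. The $L^q$ dimension of an average of two measures is the smaller of their dimensions, so $D(q)=d(p')>1$. The point $\om=2111\ldots$ is generic, yet $\oeta^\om=p^\N$ and $D_q(\eta^\om)=d(p)>D(q)$. All projections of $\eta^\om$ still have $L^q$ dimension $1$, as Theorem \ref{thm:proj}(ii) asserts.

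\begin{thebibliography}{99}

\bibitem{CS24} E. Corso and P. Shmerkin, \emph{Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$}, arXiv:2409.04608.

\bibitem{Fur97} A. Furman, \emph{On the multiplicative ergodic theorem for uniquely ergodic systems}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33} (1997), 797--815.

\bibitem{Fu61} H. Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, arXiv:1504.04893.

\bibitem{HS12} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. (2) \textbf{175} (2012), 1001--1059.

\bibitem{HK97} B. Hunt and V. Kaloshin, \emph{How projections affect the dimension spectrum of fractal measures}, Nonlinearity \textbf{10} (1997), 1031--1046.

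\bibitem{KW82} Y. Katznelson and B. Weiss, \emph{A simple proof of some ergodic theorems}, Israel J. Math. \textbf{42} (1982), 291--296.

\bibitem{Kau68} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968), 153--155.

\bibitem{NPS12} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor measures without resonance}, Israel J. Math. \textbf{187} (2012), 93--116.

\bibitem{PSh09} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{PSo00} Y. Peres and B. Solomyak, \emph{Existence of $L^q$ dimensions and entropy dimension for self-conformal measures}, Indiana Univ. Math. J. \textbf{49} (2000), 1603--1621.

\bibitem{Shm15} P. Shmerkin, \emph{Projections of self-similar and related fractals: a survey of recent developments}, arXiv:1501.00875.

\bibitem{Shm19} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2) \textbf{189} (2019), 319--391.

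\bibitem{SU26} P. Shmerkin and S. Usuki, \emph{Markov-driven self-similar measures and non-homogeneous slicing}, arXiv:2611.00962.

\bibitem{Ste89} J. M. Steele, \emph{Kingman's subadditive ergodic theorem}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{25} (1989), 93--98.

\end{thebibliography}

\end{document}
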